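\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{known}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Split primes in infinite unramified extensions]{Polynomially many split primes in infinite unramified extensions of a fixed number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under the generalized Riemann hypothesis, Ihara's inequality allows at most $O(\sqrt{x}/\log x)$ primes of norm at most $x$ to split completely in an infinite unramified extension of a given number field. We show that the square root of this bound is attained over almost every quadratic field $k$: for each large $x$, there is an infinite unramified Galois extension of $k$ in which at least $x^{1/4}/(9\sqrt{\log x})$ such primes split completely. We also construct a single infinite unramified extension of $k$ in which the number of split primes up to $x$ is not bounded by any power of $\log x$. Both results are unconditional.
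\end{abstract}

\maketitle

Ihara \cite{Ih} asked in 1983 how many primes can split completely in an infinite unramified Galois extension of a global field. Chebotarev's theorem only says that they have density zero. Ihara proved, assuming the Riemann hypothesis in the case of number fields, that the sum of $\log N\mathfrak p/(\sqrt{N\mathfrak p}-1)$ over these primes is bounded in terms of the base field. For function fields, reductions of Shimura curves show that this inequality can be an equality. For number fields the lower bounds have stayed very far from it.

Tsfasman and Vl\u adu\c t \cite{TV} placed Ihara's inequality in a general theory of infinite global fields and of their invariants. Lebacque \cite{Le} showed how to prescribe finitely many of these invariants, with an estimate for the discriminant that this costs. He pointed out that neither the cohomological nor the analytic methods then available could reach infinitely many primes. Hajir, Maire and Ramakrishna \cite{HMR} later produced towers with infinitely many split primes, and so raised the question of their rate of growth. Over a fixed base field, their construction guarantees no more than a power of $\log x$ split primes up to $x$. The purpose of this article is to go past this logarithmic range.

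\section{Split primes and Tsfasman--Vl\u adu\c t invariants}

We fix the notation, recall the basic inequality, and state our results.

\subsection{Notation}

An unramified extension is unramified at all places, including the infinite ones. Subgroups of profinite groups are closed, and generation is topological. We write:
\begin{center}
\begin{tabular}{ll}
$g_K$ & $\log\sqrt{|d_K|}$, where $d_K$ is the discriminant of the number field $K$,\\
$\Phi_q(K)$ & the number of primes of $K$ of norm $q$,\\
$\pi_{L/k}(x)$ & the number of primes of $k$ of norm $\le x$ that split completely in $L$,\\
$\Frob_p$ & a Frobenius element at an unramified prime $p$,\\
$\ncl{Y}$ & the normal subgroup generated by $Y$,\\
$d(H)$ & the minimal number of generators of a pro-$2$ group $H$,\\
$H^2$ & the subgroup generated by the squares of $H$.
\end{tabular}
\end{center}
We call a quadratic field \emph{admissible} if its discriminant is divisible by at least $23$ primes congruent to $1$ modulo $4$. When quadratic fields are ordered by discriminant, the admissible ones have density one.

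\subsection{The basic inequality and the main results}

Let $L=\bigcup K_i$ be an infinite algebraic extension of $\Q$. The limits $\phi_q(L)=\lim\Phi_q(K_i)/g_{K_i}$ exist and depend only on $L$. They are its Tsfasman--Vl\u adu\c t invariants. Leaving out the archimedean terms, they satisfy the following inequality.

\begin{known}[Ihara, Tsfasman--Vl\u adu\c t]
Under the generalized Riemann hypothesis,
\[
\sum_q\frac{\phi_q(L)\log q}{\sqrt q-1}\le 1 .
\]
\end{known}

Proofs of this hypothesis for Dedekind zeta functions have recently been announced (see \cite{ERH} and its references). Our results do not use it.

If $L/k$ is infinite and unramified, each prime of $k$ of norm $q$ that splits completely in $L$ contributes $1/g_k$ to $\phi_q(L)$. The basic inequality therefore gives
\begin{equation}\label{upper}
\pi_{L/k}(x)\le g_k\,\frac{\sqrt x}{\log x},
\end{equation}
uniformly in $L$.

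Two kinds of lower bound are known. The first keeps $k$ fixed. In \cite[\S2]{HMR}, building on an idea of Wilson \cite{Wi}, one divides a Golod--Shafarevich group by Frobenius elements lying deep in its Zassenhaus filtration (see also \cite{HM}). Only exponentially many elements of depth $n$ can be killed, while the $n$-th term of the filtration has doubly exponential index. This is why the method stops at a power of $\log x$.

The second kind lets $k$ vary. Killing the square of a Frobenius element always gives a relation of depth two. A quadratic field with $d$ ramified primes can thus absorb a constant multiple of $d^2$ such relations, as in Sawin's work on unit distances \cite[Lemma 11]{Sa}. This yields $\pi_{L/k}(x)\ge g_k\,x^{1/4-o(1)}$, but only for fields with $g_k\ge x^{1/4-o(1)}$. It says nothing about a given field as $x$ grows.

We obtain the exponent $1/4$ with no growth of the discriminant.

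\begin{mainthm}\label{A}
Let $k$ be an admissible quadratic field. For every sufficiently large $x$, there is an infinite unramified pro-$2$ extension $L/k$, Galois over $\Q$, such that
\[
\pi_{L/k}(x)\ \ge\ \frac19\left(\frac{\sqrt x}{\log x}\right)^{1/2}.
\]
\end{mainthm}

Up to a constant, this is the square root of the upper bound \eqref{upper}. It follows that for every $s<1/4$ the sum $\sum_q\phi_q(L)\,q^{-s}$ is unbounded as $L$ runs through the infinite subextensions of the $2$-class field tower of $k$.

In Theorem \ref{A} the extension depends on $x$. For a single extension we prove the following.

\begin{mainthm}\label{B}
Let $k$ be an admissible quadratic field, and let $\theta(x)$ be any positive function tending to $0$ at infinity. There is an infinite unramified pro-$2$ extension $L/k$, Galois over $\Q$, such that
\[
\pi_{L/k}(x)\ \ge\ \exp\bigl((\log x)^{\theta(x)}\bigr)
\]
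for an unbounded set of values of $x$. In particular, $L$ can be chosen so that $\limsup_{x\to\infty}\pi_{L/k}(x)/(\log x)^a=\infty$ for every $a$.
\end{mainthm}

Theorem \ref{A} comes from a statement about an arbitrary set of primes, whose proof uses no analytic number theory. Fix a set $S$ of $22$ primes congruent to $1$ modulo $4$. Let $\MM$ be the maximal totally real pro-$2$ extension of $\Q$ that is unramified outside $S$ and has ramification index at most $2$ at the primes of $S$.

\begin{mainprop}\label{C}
Let $f\ge2$ be a power of $2$, and let $T$ be any set of $N\ge2^{8f}$ primes outside $S$. There is an infinite Galois extension of $\Q$, contained in $\MM$, in which at least $2^{-f-1}N^{1-1/f}$ primes of $T$ have residue degree dividing $f$.
\end{mainprop}

These results do not settle Ihara's question completely. The true exponent over a fixed field is only located between $1/4$ and $1/2$. We do not know whether a single extension can have polynomially many split primes. All the primes that we count have degree two over $\Q$, and our fields do not have small deficiency in the basic inequality.

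In both theorems the Golod--Shafarevich criterion is applied to an open subgroup whose index grows with $x$. For Theorem \ref{A}, this subgroup has rank at least its index $D$. It therefore tolerates a constant multiple of $D^2$ relations of depth two, while each prime costs only $D$ of them. The use of split primes to obtain linear growth of the rank goes back to Hajir \cite{Ha}. For Theorem \ref{B}, we use the weighted Schreier formula and the contraction of weights due to Ershov and Jaikin-Zapirain \cite{EJ1,EJ2}. We apply them on a whole interval of parameters, which shrinks a little at each step.

Section 2 constructs the subgroup needed for Proposition \ref{C}. Section 3 contains the group theory behind Theorem \ref{B}. The main results are proved in Section 4, and Section 5 describes two special cases.

\section{Construction of a number field in which many given primes split}

\subsection{The Golod--Shafarevich theorem}

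Let $F$ be the free pro-$2$ group on a finite set $X$, and give each $x\in X$ a positive integer degree. The algebra $\F_2[[F]]$ is the algebra of noncommutative power series in the variables $x-1$. The degree of $w\in F$ is the least degree of a monomial occurring in $w-1$, with $\deg 1=\infty$. Put $F_n=\{w:\deg w\ge n\}$. Then
\[
[F_m,F_n]\subset F_{m+n},\qquad F_n^2\subset F_{2n},
\]
and the restricted Lie algebra $\bigoplus F_n/F_{n+1}$ is generated by $X$.

A \emph{weighted presentation} of a pro-$2$ group $H$ is an isomorphism $H\simeq F/\ncl R$, with $F$ as above and $R$ finite. We write $H_n$ for the image of $F_n$, and we put $c_n(H)=\dim_{\F_2}H_n/H_{n+1}$. The \emph{series} of the presentation is
\[
P(t)=1-X(t)+R(t),\qquad X(t)=\sum_{x\in X}t^{\deg x},\quad R(t)=\sum_{r\in R}t^{\deg r}.
\]
The presentation need not be minimal. For these notions and the next theorem, see the survey \cite{Er}.

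\begin{theo}[Golod--Shafarevich, Vinberg, Koch]\label{GS}
If $P(t)<0$ for some $t\in(0,1)$, then $H$ is infinite.
\end{theo}

In the rest of Section 2, all generators have degree $1$.

\subsection{The extension $\MM$}

Let $\Sigma$ be a finite nonempty set of primes congruent to $1$ modulo $4$. By Shafarevich's formulas, the Galois group of the maximal totally real pro-$2$ extension of $\Q$ unramified outside $\Sigma$ has a minimal presentation with $|\Sigma|$ generators and at most $|\Sigma|$ relations (see \cite[Ch.~11]{Ko}). Its inertia groups are procyclic. Bounding the ramification indices by $2$ therefore adds $|\Sigma|$ relations, each of which is a square.

Hence $\Gamma=\Gal(\MM/\Q)$ has a presentation with $22$ generators and at most $44$ relations of degree at least $2$. Its series satisfies
\begin{equation}\label{PGamma}
P(t)\le1-22t+44t^2<0\qquad\text{for }\tfrac18\le t\le\tfrac14 .
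\end{equation}

Choose two primes $q_1,q_2\in S$. Let $\MM'$ be the largest subfield of $\MM$ in which both split completely, and put $G=\Gal(\MM'/\Q)$. Take $\Sigma=S\setminus\{q_1,q_2\}$ above, and kill the two Frobenius elements at $q_1$ and $q_2$. This gives a presentation of $G$ with $20$ generators, at most $40$ relations of degree at least $2$, and two more relations. Its series satisfies
\begin{equation}\label{PG}
P(1/4)\le1-5+\tfrac{40}{16}+\tfrac24=-1 .
\end{equation}

\subsection{A selection lemma}

The next lemma takes the place of an effective Chebotarev theorem. We do not fix a field and look for split primes in it. We choose the field to suit the primes.

\begin{lemma}\label{select}
Let $(y_p)_{p\in T}$ be a finite family of elements of $G$, and let $D\ge2$ be a power of $2$. There is an open normal subgroup $U$ of $G$, of index $D$, such that $y_p\in U$ for at least $|T|/(2D)$ indices $p$.
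\end{lemma}

\begin{proof}
For a pro-$2$ group $H$, put $\lambda_1(H)=H$ and $\lambda_{n+1}(H)=\lambda_n(H)^2[\lambda_n(H),H]$. For the free group we have $\lambda_n(F)\subset F_n$. Call a quotient of $G$ \emph{mild to level $n$} if it is obtained by killing, for each $i\le n$, at most $i+1$ elements of $\lambda_i(G)$. Since
\[
\sum_{i\ge1}(i+1)4^{-i}=\tfrac79<1,
\]
inequality \eqref{PG} and Theorem \ref{GS} show that every such quotient is infinite.

We construct quotients $G^{(n)}$ of $G$, mild to level $n-1$, and subsets $T_n\subset T$. Put $D_n=[G^{(n)}:\lambda_n(G^{(n)})]$. We require that $D_n<D$, that $y_p$ maps into $\lambda_n(G^{(n)})$ for every $p\in T_n$, and that
\[
|T_n|\ge\frac{|T|}{D_n}\prod_{i<n}\bigl(1-2^{-i-1}\bigr).
\]
We start with $G^{(1)}=G$ and $T_1=T$.

Let $V=\lambda_n(G^{(n)})/\lambda_{n+1}(G^{(n)})$ and $v=\dim V$. We claim that $v\ge n+2$. Otherwise, killing lifts of a basis of $V$ would give a quotient that is mild to level $n$ and satisfies $\lambda_n=\lambda_{n+1}$. Such a quotient has $\lambda_n=1$ and is finite, which is a contradiction.

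If $2^{v-n-1}D_n<D$, put $m=n+1$. Otherwise define $m$ by $2^{v-m}D_n=D$. In both cases $n+1\le m<v$. Choose a subspace $W\subset V$ of dimension $m$ uniformly at random. A given vector of $V$ belongs to $W$ with probability at least
\[
\frac{2^m-1}{2^v-1}\ge2^{m-v}\bigl(1-2^{-n-1}\bigr).
\]
Some $W$ therefore contains the image of $y_p$ for at least this proportion of the indices $p\in T_n$. Let $T_{n+1}$ be the set of these indices.

The group $V$ is central in $G^{(n)}/\lambda_{n+1}(G^{(n)})$. So the preimage $U$ of $W$ in $G$ is normal, and its index is $2^{v-m}D_n$. If this index equals $D$ we stop. The lemma then holds, because $\prod_{i\ge1}(1-2^{-i-1})\ge\frac12$.

Otherwise $m=n+1$. Let $G^{(n+1)}$ be the quotient of $G^{(n)}$ by lifts of a basis of $W$. It is mild to level $n$, and the preimage of $\lambda_{n+1}(G^{(n+1)})$ in $G$ is $U$. All the requirements thus hold for $n+1$. As $D_{n+1}>D_n$, the process terminates.
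\end{proof}

\subsection{A rank estimate}

\begin{lemma}\label{rank}
Let $K\subset\MM'$ be Galois over $\Q$, of degree $D$, and let $H=\Gal(\MM/K)$. Then $d(H)\ge D$, and $H$ has a minimal presentation with at most $d(H)+23D$ relations.
\end{lemma}

\begin{proof}
The field $K$ is totally real, and it has $2D$ primes above $q_1$ and $q_2$. So $(\mathcal O_K/q_1q_2)^\times$ has $2$-rank $2D$, whereas $\mathcal O_K^\times$ is generated by $D$ elements. The ray class group of modulus $q_1q_2$, with no infinite place in the modulus, therefore has $2$-rank at least $D$.

Let $K'/K$ be the maximal subextension of exponent $2$ of the ray class field. Then $K'$ is a totally real Galois $2$-extension of $\Q$, unramified outside $S$. At the primes of $S\setminus\{q_1,q_2\}$ it has the same ramification indices as $K$. At $q_1$ and $q_2$ its inertia groups are cyclic and lie in $\Gal(K'/K)$, so they have order at most $2$. Hence $K'\subset\MM$, and $d(H)\ge D$.

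By the Reidemeister--Schreier theorem, $H$ has a presentation with $21D+1$ generators and at most $44D$ relations. For a pro-$2$ group, the number of relations minus the number of generators is smallest for a minimal presentation with as few relations as possible. This gives the second assertion.
\end{proof}

\section{Construction of infinite quotients with many involutions}

Once the squares of many Frobenius elements have been killed, the proof of Lemma \ref{rank} no longer applies. To repeat the construction, we need a substitute that uses only the Golod--Shafarevich inequality. Throughout this section, $H$ is a pro-$2$ group with a weighted presentation $F/\ncl R$, of series $P$, and $c_n=c_n(H)$.

\subsection{Presentations of open subgroups}

The following lemma combines the two tools of \cite{EJ1,EJ2} mentioned above. We include the proof.

\begin{lemma}\label{schreier}
Let $j\ge1$ and $b\ge0$ be integers, and let $Y$ be a finite subset of $H_j$. Put $M(t)=\prod_{n<j}(1+t^n)^{c_n}$. The image of $H_j$ in $H/\ncl{y^2:y\in Y}$ has a weighted presentation whose series $\widetilde P$ satisfies
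\[
\widetilde P(t)\le1+t^bM(t)\bigl(P(t)+t^b|Y|\bigr)\qquad(0<t<1).
\]
\end{lemma}

\begin{proof}
We first study a subgroup $F'$ of index $2$ in $F$. Among the elements of $X$ outside $F'$, choose one, $x_0$, of maximal degree $e$. Replace every other generator $x\notin F'$ by $xx_0$, keeping its degree. Since $\deg x\le e$, neither this substitution nor its inverse lowers degrees, so the filtration of $F$ is unchanged. We may thus assume that $x_0$ is the only generator outside $F'$.

By Schreier's theorem, $F'$ is free on
\[
X'=\{x_0^2\}\cup\{x,\ [x,x_0]\ :\ x\in X,\ x\ne x_0\}.
\]
Give these generators the degrees $2e$, $\deg x$ and $\deg x+e$ respectively. Then
\begin{equation}\label{gens}
X'(t)-1=(X(t)-1)(1+t^e).
\end{equation}

We claim that the resulting degree function on $F'$ is the restriction of that of $F$. Let $\Lambda=\F_2[[F]]$ and $\Lambda'=\F_2[[F']]$, each filtered by its own degrees. We have $\Lambda=\Lambda'\oplus\Lambda'(x_0-1)$, and
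\[
\Lambda'_{\ge n}\oplus\Lambda'_{\ge n-e}\,(x_0-1)\ \subset\ \Lambda_{\ge n}.
\]
The two sides define filtrations of $\Lambda$, with Hilbert series $(1+t^e)/(1-X'(t))$ and $1/(1-X(t))$. These series are equal by \eqref{gens}. So the inclusion is an equality, which proves the claim.

If $Z$ is a finite subset of $F'$, its normal closure in $F$ is the normal closure in $F'$ of $Z\cup\{[z,x_0]:z\in Z\}$. The series of this new set is at most $Z(t)(1+t^e)$.

Now refine the chain $H=H_1\supset\dots\supset H_j$ into steps of index $2$, and apply the above to the preimages in $F$. Consider a step $E\supset E'$ between the preimages of $H_n$ and $H_{n+1}$. We show that $e=n$ at this step. Every element of $E$ of degree greater than $n$ lies in $E'$, so $e\le n$. On the other hand, some element of $E$ of degree at least $n$ lies outside $E'$. Its Magnus expansion has no linear term in a generator of degree less than $n$, so $e\ge n$.

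At the end, the preimage $F^*$ of $H_j$ has a basis $X^*$ with $X^*(t)-1=(X(t)-1)M(t)$. The relations $R$ have been replaced by a set $R^*$ with $R^*(t)\le R(t)M(t)$. Thus
\[
X^*(t)-R^*(t)\ge1-P(t)M(t).
\]
Lift $Y$ to $F^*$, and treat the squares of the lifts in the same way. They are replaced by a set $Z^*$ with $Z^*(t)\le|Y|M(t)$. This set lies in the Frattini subgroup of $F^*$, because that subgroup contains the squares and is normal in $F$.

The group to be presented is $F^*/\ncl{R^*\cup Z^*}$. Finally, add $b$ to the degree of every element of $X^*$. The degree of each relation increases by at least $b$. For the relations in $Z^*$ it increases by at least $2b$, since their Magnus expansions have no linear term. Hence
\[
\widetilde P(t)\le1-t^b\bigl(X^*(t)-R^*(t)\bigr)+t^{2b}|Y|M(t),
\]
and the lemma follows.
\end{proof}

\subsection{Growth of the filtration}

\begin{lemma}\label{growth}
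Suppose that $P(\sigma)\le-\eta<0$, where $0<\sigma<1$. If $j$ is at least the largest degree of a generator, then $\sum_{j\le n<2j}c_n\sigma^n\ge\eta$.
\end{lemma}

\begin{proof}
Let $n\ge2j$. The space $F_n/F_{n+1}$ is spanned by squares of elements of degree at least $n/2$, and by commutators $[w,x]$ with $x\in X$ and $\deg w\ge n-\deg x\ge j$. Therefore $F_{2j}\subset F_j^2[F_j,F]$.

It follows that $H_j$ is generated, as a normal subgroup, by lifts of bases of the spaces $H_n/H_{n+1}$ with $j\le n<2j$. So the finite group $H/H_j$ has a presentation whose series is at most $P(t)+\sum_{j\le n<2j}c_nt^n$. By Theorem \ref{GS}, this quantity is nonnegative at $t=\sigma$.
\end{proof}

\subsection{The inductive step}

\begin{prop}\label{step}
Let $0<\sigma<\sigma'<\tau<1$, and suppose that $P<0$ on $[\sigma,\tau]$. Let $m\ge1$ be an integer. There are an integer $j_0$ and real numbers $A>B>1$ such that the following holds for every sufficiently large $j$.

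Let $(\mathbf y_p)_{p\in T}$ be a finite family of $m$-tuples of elements of $H_{j_0}$, with $|T|\ge\exp(A^j)$. Then there are $p_0\in T$ and a subset $T'\subset T$ with $|T'|\ge\exp(B^j)$ that have the following property. Let $\overline H$ be the quotient of $H$ obtained by killing the entries of $\mathbf y_{p_0}$, and the squares of the entries of $\mathbf y_p$ for all $p\in T'$. Then $\overline H$ has an open subgroup with a weighted presentation whose series is negative on $[\sigma',\tau]$.
\end{prop}

\begin{proof}
Choose $\eta\in(0,1)$ such that $P\le-2\eta$ on $[\sigma,\tau]$, and $j_0$ such that $m\tau^{j_0}\le\eta$. Put $A=2(|X|+1)^2$, and choose $B$ with $1<B<\min(2,\sigma'/\sigma)$.

There are at most $(|X|+1)^{2j}$ monomials of degree less than $2j$, so $\log_2[H:H_{2j}]\le(|X|+1)^{2j}$. For large $j$, the pigeonhole principle gives a subset $T'\subset T$ with exactly $\lceil\exp(B^j)\rceil$ elements whose tuples all have the same image in $(H/H_{2j})^m$. Take $p_0\in T'$.

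Let $H'$ be the quotient of $H$ by the entries of $\mathbf y_{p_0}$. We present it by adding $m$ relations of degree at least $j_0$. Its series $P'$ then satisfies $P'\le-\eta$ on $[\sigma,\tau]$. Let $Y$ be the set of images in $H'$ of the entries of the tuples indexed by $T'$. By construction $Y\subset H'_{2j}$.

Put $M(t)=\prod_{n<2j}(1+t^n)^{c_n(H')}$. For large $j$, Lemma \ref{growth} applied to $H'$ gives
\[
\log M(\sigma')\ \ge\ \frac12\sum_{j\le n<2j}c_n(H')\,\sigma'^{\,n}\ \ge\ \frac\eta2\Bigl(\frac{\sigma'}{\sigma}\Bigr)^j .
\]
Let $b\ge0$ be the least integer such that $\tau^b|Y|\le\eta/2$. Then $b=O(B^j)$, with a constant depending only on $m$, $\eta$ and $\tau$.

We apply Lemma \ref{schreier} to $H'$, with $2j$ in place of $j$. The image of $H'_{2j}$ in $\overline H$ has a weighted presentation whose series satisfies
\[
\widetilde P(t)\ \le\ 1-\frac\eta2\,t^bM(t)\ \le\ 1-\frac\eta2\,\sigma'^{\,b}M(\sigma')\qquad(\sigma'\le t\le\tau).
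\]
Since $B<\sigma'/\sigma$, the right-hand side is negative for all large $j$. None of the conditions imposed on $j$ depends on the family $(\mathbf y_p)$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Proposition \ref{C}}

Let $D$ be the largest power of $2$ such that $(D/2)^f\le N$. Then $D>N^{1/f}\ge256$. The number $s=D^{f-1}/2^{f+1}$ is an integer, and
\[
2^{-f-1}N^{1-1/f}<s\le\frac N{2D}.
\]
Apply Lemma \ref{select} to the Frobenius elements of the primes of $T$. It gives a Galois extension $K\subset\MM'$ of $\Q$, of degree $D$, and a set $T'\subset T$ of $s$ primes that split completely in $K$.

Put $H=\Gal(\MM/K)$ and $d=d(H)$. Let $\mathcal N$ be the normal subgroup of $\Gamma$ generated by the elements $\Frob_p^f$ with $p\in T'$. Every conjugate of such a $\Frob_p$ lies in $H$. So $\mathcal N$ is generated, as a normal subgroup of $H$, by $sD$ elements, each of which is an $f$-th power in $H$.

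Add these relations to the minimal presentation of Lemma \ref{rank}, with all generators of degree $1$. We obtain a presentation of $H/\mathcal N$ with
\[
P(t)\le1-dt+(d+23D)t^2+sD\,t^f .
\]
Take $t=2/D$. As $d\ge D\ge256$, we find
\[
P(2/D)\ \le\ 1-\frac dD\Bigl(2-\frac4D\Bigr)+\frac{92}D+\frac12\ \le\ -\frac12+\frac{96}D\ <\ 0 .
\]
By Theorem \ref{GS}, the group $H/\mathcal N$ is infinite. The fixed field of $\mathcal N$ is therefore an infinite Galois extension of $\Q$. Every prime of $T'$ has residue degree dividing $f$ in it. \qed

\subsection{Passing to the quadratic field}

Let $k$ be admissible. From now on, $S$ consists of $22$ primes congruent to $1$ modulo $4$ that ramify in $k$. Since $k$ is also ramified at a prime outside $S$, it is not contained in $\MM$.

\begin{lemma}\label{inert}
Let $\LL\subset\MM$ be an infinite Galois extension of $\Q$, and put $L=k\LL$. Then $L/k$ is an infinite unramified pro-$2$ extension. If $p$ is inert in $k$ and has residue degree at most $2$ in $\LL$, then the prime $p\mathcal O_k$, of norm $p^2$, splits completely in $L$.
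\end{lemma}

\begin{proof}
The extension $\LL/\Q$ is totally real and unramified outside $S$. At a prime of $S$ it is tame, and its ramification index divides that of $k$. By Abhyankar's lemma, $L/k$ is unramified.

A Frobenius element of $p\mathcal O_k$ in $\Gal(L/k)$ is the square of a Frobenius element of $p$ in $\Gal(L/\Q)$. This square is trivial on both $k$ and $\LL$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Let $T$ be the set of primes $p\le\sqrt x$ that are inert in $k$. It is disjoint from $S$, and $|T|\sim\sqrt x/\log x$. For large $x$, Proposition \ref{C} with $f=2$ gives an infinite Galois extension $\LL\subset\MM$ in which at least $\sqrt{|T|}/8$ primes of $T$ have residue degree at most $2$. By Lemma \ref{inert}, the field $L=k\LL$ has the required properties. \qed

\subsection{Proof of Theorem \ref{B}}

Put $\sigma_i=\frac14-2^{-i-3}$. We construct Galois extensions $\MM=\MM_0\supset\MM_1\supset\cdots$ of $\Q$, Galois number fields $\Q=K_0\subset K_1\subset\cdots$, and real numbers $x_i\ge i$, with the following properties.
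\begin{enumerate}
\item $K_i\subset\MM_i$ and $[K_i:\Q]\ge i$.
\item $\Gal(\MM_i/\Q)$ has an open subgroup with a weighted presentation whose series is negative on $[\sigma_i,\frac14]$.
\item For $i\ge1$, at least $\exp\bigl((\log x_i)^{\theta(x_i)}\bigr)$ primes $p\le\sqrt{x_i}$ are inert in $k$ and have residue degree at most $2$ in $\MM_i$.
\end{enumerate}
For $i=0$, property (2) is \eqref{PGamma}.

Suppose that the construction has been carried out up to $i-1$. Let $\Gamma'=\Gal(\MM_{i-1}/\Q)$, and let $H$ be the open subgroup given by (2). It is infinite by Theorem \ref{GS}. Write $\Gamma'=\bigsqcup_{a=1}^m\gamma_aH$. Take $j_0$, $A$ and $B$ from Proposition \ref{step}, applied with $(\sigma,\sigma',\tau)=(\sigma_{i-1},\sigma_i,\frac14)$.

Choose a Galois number field $K_i\subset\MM_{i-1}$, of degree at least $i$, that contains $K_{i-1}$ and the fixed field of $H_{j_0}$. Let $T$ be the set of primes $p\le\exp(2A^j)$ that are inert in $k$ and split completely in $K_i$. We have $k\not\subset K_i$, and $K_i$ does not depend on $j$. Chebotarev's theorem therefore gives $|T|\ge\exp(A^j)$ for all large $j$.

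For $p\in T$, the tuple
\[
\mathbf y_p=\bigl(\gamma_a^{-1}\Frob_p\gamma_a\bigr)_{1\le a\le m}
\]
has its entries in $H_{j_0}$. Proposition \ref{step} provides $p_0$ and $T'$. Let $\mathcal N$ be the normal subgroup of $\Gamma'$ generated by $\Frob_{p_0}$ and by the elements $\Frob_p^2$ with $p\in T'$. Let $\MM_i$ be its fixed field.

Since $\mathcal N$ fixes $K_i$, property (1) holds. As a normal subgroup of $H$, the group $\mathcal N$ is generated by the entries of $\mathbf y_{p_0}$ and the squares of the entries of the $\mathbf y_p$ with $p\in T'$. So $H/\mathcal N$ is the group $\overline H$ of Proposition \ref{step}. It is open in $\Gal(\MM_i/\Q)$, which gives (2).

Put $x_i=\exp(4A^j)$ and $\kappa=\log B/\log A>0$. The primes of $T'$ are at most $\sqrt{x_i}$, and
\[
|T'|\ge\exp(B^j)=\exp\Bigl(\bigl(\tfrac14\log x_i\bigr)^\kappa\Bigr).
\]
The exponent $\kappa$ does not depend on $j$, and $\theta$ tends to $0$. So (3) holds, with $x_i\ge i$, once $j$ is large enough.

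The field $\LL=\bigcap_i\MM_i$ is Galois over $\Q$. It contains every $K_i$, so it is infinite. By (3) and Lemma \ref{inert}, the field $L=k\LL$ satisfies
\[
\pi_{L/k}(x_i)\ge\exp\bigl((\log x_i)^{\theta(x_i)}\bigr)\qquad\text{for every }i\ge1 .
\]
For the last assertion of the theorem, take $\theta(x)=(\log\log x)^{-1/2}$. \qed

\section{Two special cases}

In both cases the fields obtained are totally real, and their number subfields have root discriminant at most $\prod_{q\in S}\sqrt q$. This bound does not depend on the primes considered.

\subsection{The first $n$ primes}

Let $T$ consist of the $n$ smallest primes outside $S$, with $n\ge2^{16}$. Proposition \ref{C} gives an infinite field $\LL$ in which at least $\sqrt n/8$ of them have residue degree at most $2$. In \cite[\S5.1]{Le}, all of the first $n$ primes are made to split, but the bound for the logarithm of the root discriminant is then of order $n^2$.

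When the root discriminant is fixed, one cannot keep all of the primes. Each prime $p\notin S$ of residue degree at most $2$ contributes a constant multiple of $\log p/p$, or more, to the left-hand side of the basic inequality, and the sum of these terms diverges.

\subsection{Slowly growing residue degree}

Let $T$ be any set of $N\ge2^{64}$ primes outside $S$. Let $f$ be the power of $2$ such that $\frac12\sqrt{\log_2N}<f\le\sqrt{\log_2N}$. Then $N\ge2^{8f}$. Proposition \ref{C} gives an infinite Galois extension of $\Q$, contained in $\MM$, in which at least
\[
N\cdot2^{-1-3\sqrt{\log_2N}}=N^{1-o(1)}
\]
primes of $T$ have residue degree at most $\sqrt{\log_2N}$.

\end{document}
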